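\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{exa}{Example}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\renewcommand{\O}{\mathcal O}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\numberwithin{equation}{section}
\allowdisplaybreaks
\title{Ranks of Overpartitions: An Exact Formula and Its Theta Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
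Ciolan expressed the coefficients of the overpartition rank generating function at a primitive $c$-th root of unity as a finite sum of Rademacher type, with error $O_c(n^\eps)$. We replace this by an exact formula for every $c>2$. The full series always converges, but not always to the coefficient. The two agree unless $n$ is a square and $c=4d$ with all prime factors of $d$ congruent to $1$ modulo $4$. In that case they differ by a coefficient of a theta function, which we determine. We also bound the tail of the series with a power saving. It follows that Ciolan's error term is $O_c(1)$, that this is best possible for infinitely many $c$, and that outside the case above the error decays like a power of $n$.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

\subsection{Motivation}
To explain Ramanujan's congruences modulo $5$ and $7$, Dyson \cite{Dyson} attached to a partition its \emph{rank}, the largest part minus the number of parts. The same definition applies to \emph{overpartitions}, in which one copy of each part size may carry a bar. Let $\ol N(m,n)$ count the overpartitions of $n$ with rank $m$. By Lovejoy \cite{Lov},
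\begin{equation}\label{gen}
\O(\zeta;q):=\sum_{m,n}\ol N(m,n)\zeta^mq^n=\prod_{j\ge1}\frac{1+q^j}{1-q^j}\ \sum_{j\in\Z}\frac{(1-\zeta)(1-\zeta^{-1})(-1)^jq^{j^2+j}}{(1-\zeta q^j)(1-\zeta^{-1}q^j)}.
\end{equation}
The distribution of ranks modulo $c$ is encoded in the coefficients $A(\frac ac;n)$ of $\O(e^{2\pi ia/c};q)$. Bringmann and Lovejoy \cite{BL} showed that this function is mock modular. Using their work and the circle method, as Bringmann \cite{B} had done for partitions, Ciolan \cite[Theorem 1]{C} wrote $A(\frac ac;n)$ as a sum over odd $k\le\sqrt n$ plus an error $O_c(n^\eps)$. This formula underlies the inequalities of \cite{C,C2,ZZ}.

It is natural to ask whether the sum becomes exact when extended to infinity, and how large the error really is. For ordinary partitions, exactness was proved by Bringmann and Ono \cite{BO} for $c=2$ and by Sun \cite{Sun1,Sun2} for odd primes $c$. Power savings in the error are due to Ahlgren and Dunn \cite{AD} for $c=2$ and to Sun \cite{Sun1} for $c=3$. Jennings-Shaffer and Uncu \cite[\S8.3]{JU} recently gave an exact formula for the $M_2$-rank of overpartitions with odd $c$. In weight $\frac12$, Poincar\'e series recover a harmonic Maass form only up to theta functions (see \cite{BO2}), and in the results just quoted no theta function is left over.

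Here we answer the first question, and find the best bound for the error valid for every fixed $c$, for the rank of overpartitions. The expected exact formula turns out to be false for infinitely many $c$, and we compute the missing term.

The results are stated below. Section \ref{S2} outlines the proof and prepares the transformation laws and the estimates for Kloosterman sums. Section \ref{S3} proves the formula up to a holomorphic modular form, and Section \ref{S4} identifies that form.

\subsection{Notation and preliminaries}
Fix coprime integers $0<a<c$ with $c>2$, and put $x=a/c$. We write $e(t)=e^{2\pi it}$, $\tau=u+iy$ and $q=e(\tau)$. A bar over an integer denotes its inverse to the relevant modulus, and $\sigma_0$ is the divisor function.

Let $k\ge1$ be odd. For $(h,k)=1$, let $h'$ be an \emph{even} integer with $hh'\equiv-1\pmod k$. Let $\omega_{h,k}=e^{\pi is(h,k)}$, where $s(h,k)$ is the Dedekind sum, and put $\Omega_{h,k}=\omega_{h,k}^2/\omega_{2h,k}$. With $\sum_h'$ running over reduced residues modulo $k$, set
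\[
K_k(n,m):=\sideset{}{'}\sum_h\Omega_{h,k}\,e\Big(\frac{-nh+mh'}k\Big)\qquad(m\in\tfrac12\Z).
\]
Write $kx=L+\lambda$ with $L\in\Z$ and $-\frac12\le\lambda<\frac12$. For $\rho\in\frac12+\Z$ put $\delta=\delta(\lambda,\rho):=\frac1{16}+\lambda^2-\lambda\rho$. Define
\[
R_k(n):=\begin{cases}
\displaystyle\frac{-i}{\sqrt{kn}}\sinh\Big(\frac{\pi\sqrt n}k\Big)\sideset{}{'}\sum_h\frac{\Omega_{h,k}}{\sin(\pi h'x)}\,e\Big(\frac{-nh-L^2h'}k\Big)&\text{if }\lambda=0,\\[3ex]
\displaystyle\frac{2\sgn\lambda}{\sqrt{kn}}\sum_{\rho:\ \lambda\rho>0,\ \delta>0}K_k\big(n,-L(L+\rho)\big)\sinh\Big(\frac{4\pi\sqrt{\delta n}}k\Big)&\text{if }0<|\lambda|<\frac14,\\[3ex]
0&\text{otherwise.}
\end{cases}
\]
With $r=|\rho|-\frac12$, the quantities $\delta_{c,k,r}$ and $m_{a,c,k,r}$ of \cite{C} are $\delta$ and $-L(L+\rho)$, and Ciolan's theorem reads
\begin{equation}\label{ciolan}
A\Big(\frac ac;n\Big)=\tan\Big(\frac{\pi a}c\Big)\sum_{k\le\sqrt n,\ 2\nmid k}R_k(n)+O_c(n^\eps).
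\end{equation}

We now define the correction. Call $c$ \emph{exceptional} if $c=4d$ and every prime factor of $d$ is $1$ modulo $4$; the value $d=1$ is allowed. Let $\Gamma_\theta\subset\SL_2(\Z)$ be the theta group, formed by the matrices whose entries have even sum. For $s,t\in\Z$ let
\[
\mathcal S(s,t):=\sum\min(A,C),
\]
summed over the forms $AX^2+2BXY-CY^2$ with $A,C>0$ in the $\Gamma_\theta$-orbit of $sX^2+2tXY-sY^2$. The sum is finite, since $B^2+AC=s^2+t^2$. It does not depend on the signs of $s$ and $t$.

Suppose that $c=4d$ is exceptional and $\iota^2\equiv-1\pmod d$. For $f\mid d$, let $s+it$ be the square of a greatest common divisor of $f$ and $\iota+i$ in $\Z[i]$, so that $s^2+t^2=f^2$. Put
\begin{equation}\label{kappa}
G(f,\iota):=\frac{f+\mathcal S(s,t)+\mathcal S(t,s)}2,\qquad
\kappa(d,\iota):=\frac1{J_2(d)}\sum_{f\mid d}\mu\Big(\frac df\Big)G(f,\iota),
\end{equation}
where $J_2(d)=d^2\prod_{p\mid d}(1-p^{-2})$. For $m\ge1$ let
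\[
E(m^2):=2\leg{-4}{ad}\sum_{\substack{0\le\iota<2d,\ 2\mid\iota\\ \iota^2\equiv-1\ (\mathrm{mod}\ d)}}\kappa(d,\iota)\cos\Big(\frac{\pi a\iota m}d\Big).
\]
If $c$ is not exceptional or $n$ is not a square, set $E(n):=0$.

\subsection{Statement of results}
\begin{Thm}\label{T1}
For all coprime $0<a<c$ with $c>2$ and all $n\ge1$, the series below converges and
\[
A\Big(\frac ac;n\Big)=\tan\Big(\frac{\pi a}c\Big)\Bigg(\sum_{k\ge1,\ 2\nmid k}R_k(n)+E(n)\Bigg).
\]
\end{Thm}

\begin{Thm}\label{T2}
There are absolute constants $B,\eta>0$ such that, for $a,c,n$ as above and every $N\ge\sqrt n$,
\[
A\Big(\frac ac;n\Big)=\tan\Big(\frac{\pi a}c\Big)\Bigg(\sum_{k\le N,\ 2\nmid k}R_k(n)+E(n)\Bigg)+O\big(c^BN^{-\eta}\big),
\]
with an absolute implied constant.
\end{Thm}

\begin{Cor}\label{C1}
The error term in \eqref{ciolan} is $O_c(1)$. It is $O(c^Bn^{-\eta/2})$ unless $c$ is exceptional and $n$ is a square. If $c=4$, or $c=4p$ with $p\equiv1\pmod4$ prime, then the error is $\gg_c1$ for all large squares $n$, and the infinite series without $E(n)$ gives the wrong value at every square.
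\end{Cor}

\begin{exa}
For $c=4$ every $R_k(n)$ vanishes. Since $\mathcal S(1,0)=1$ and $\mathcal S(0,1)=0$, we have $\kappa(1,0)=1$, and Theorem \ref{T1} becomes the identity $\O(i;q)=\sum_{m\in\Z}q^{m^2}$.
\end{exa}

\begin{exa}
For $c=20$, $f=5$ and $\iota=2$ we have $(s,t)=(3,4)$. The forms with coefficients $[3,8,-3]$, $[3,-4,-7]$ and $[7,-4,-3]$ give $\mathcal S(3,4)=9$, and $[4,6,-4]$ gives $\mathcal S(4,3)=4$. Hence $G(5,2)=9$, $\kappa(5,2)=\frac13$ and
\[
E(m^2)=\frac43\leg{-4}a\cos\Big(\frac{2\pi am}5\Big).
\]
\end{exa}

\begin{rem}
The error in Theorem \ref{T2} has to depend on $c$. Indeed $A(\frac ac;1)=2$, whereas each $R_k(1)$ tends to $0$ as $\frac ac\to\frac14$ through fractions with odd $c$.
\end{rem}

\begin{rem}
Our $\eta$ is effective but small, and we have not optimized it. Formula \eqref{kappa} decides for any given composite $d$ whether $E$ vanishes identically. We have not shown that this never happens.
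\end{rem}

\section{Strategy of the proof}\label{S2}

\subsection{Outline}
We complete $\O(e(x);q)$ to a harmonic Maass form and subtract the Poincar\'e series with the same principal parts, as in \cite{BO,Sun2}. The coefficients of this series are $\sum_kR_k(n)$, and their convergence comes from cancellation among Sali\'e sums. What remains is the orthogonal projection of our form to the space of theta functions. To compute it, we write the form as a lattice sum of weight $1$ times the overpartition generating function, and unfold the second factor.

\subsection{Modular transformation laws}
Let
\[
\theta(\tau)=\sum_{m\in\Z}q^{m^2},\qquad\Theta(\tau)=\sum_{m\in\Z}(-1)^mq^{m^2},\qquad\Theta^*(\tau)=\sum_{m\in\Z}q^{(2m+1)^2/16}.
\]
The product in \eqref{gen} is $1/\Theta$. The function $\Theta$ has weight $\frac12$ on $\Gamma_0(2)$, and $\Theta(-1/\tau)=\sqrt{-i\tau/2}\,\Theta^*(\tau)$. For odd $k$ and $\tau=(h+iz)/k$, the transformation law of Dedekind's eta function gives
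\begin{equation}\label{Pbar}
\Theta(\tau)^{-1}=\Omega_{h,k}\sqrt{z/2}\;e^{\pi/(8kz)}\big(1+O(|e^{-\pi/(kz)}|)\big)\qquad(\RE(1/z)\to\infty).
\end{equation}
Poisson summation modulo $2k$ and the value of the quadratic Gauss sum show that the leading term of $\Theta(\tau)$ is also $\sqrt{2/z}\,\epsilon_k\leg hke(\ol{16}h'/k)e^{-\pi/(8kz)}$. Here $\epsilon_k=1$ or $i$ according as $k\equiv1$ or $3\pmod4$. Therefore
\begin{equation}\label{Omega}
\Omega_{h,k}=\epsilon_k^{-1}\leg hke\big(-\ol{16}h'/k\big).
\end{equation}

We write Zwegers' completed Appell function \cite{Zw} as a lattice sum; formulas of this kind appear in \cite{ES}. For a row vector $v=(\alpha,\beta)\in\R^2\setminus\Z^2$, let
\[
\K(v;\tau):=\frac1\pi\sum_{j,l\in\Z}(-1)^je(l\alpha-j\beta)\frac{e^{-\pi|(j+\alpha)\tau+l+\beta|^2/y}}{(j+\alpha)\tau+l+\beta}.
\]
Define $\K^*$ in the same way with $(-1)^l$ in place of $(-1)^j$.

\begin{Lem}\label{L1}
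{\rm(i)} Let $\gamma\in\SL_2(\Z)$ have bottom row $(C,D)$. Then $\K(v;\gamma\tau)$ equals $(C\tau+D)\K(v\gamma;\tau)$ if $C$ is even, and $(C\tau+D)\K^*(v\gamma;\tau)$ if $D$ is even.

{\rm(ii)} For $j,l\in\Z$ we have $\K(v+(j,l);\tau)=(-1)^je(j\beta-l\alpha)\K(v;\tau)$.

{\rm(iii)} If $\alpha\notin\Z$, then
\[
\K(v;\tau)=-i\sum_{j,r\in\Z}(-1)^je\big((r-\alpha)\beta\big)\Big(\sgn(j+\alpha)+\erf\big(\sqrt{\pi y}(r-2\alpha)\big)\Big)q^{(j+\frac r2)^2-(\frac r2-\alpha)^2}.
\]
The same holds for $\K^*$, with $r\in\frac12+\Z$ and without the sign $(-1)^j$. If $\alpha\in\Z$, these formulas remain valid provided that, for $j=-\alpha$, the divergent sum $\sum_r\sgn(r-2\alpha)e((r-2\alpha)\beta)$ is read as $i\cot\pi\beta$ for $\K$ and as $i/\sin\pi\beta$ for $\K^*$.
\end{Lem}

\begin{proof}
Parts (i) and (ii) follow by changing the summation variables. For real $\xi\ne0$,
\[
\int_\R\frac{e^{-\pi(t^2+\xi^2y^2)/y}}{t+i\xi y}e(-\mu t)\,dt=-\pi i\,e^{-2\pi\mu\xi y}\big(\sgn\xi+\erf(\sqrt{\pi y}(\mu-\xi))\big).
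\]
To see this, multiply both sides by $e^{2\pi\mu\xi y}$, differentiate in $\mu$, and let $\mu\xi\to-\infty$. Poisson summation in $l$, with $\xi=j+\alpha$ and $\mu=j-\alpha+r$, gives (iii) for $\alpha\notin\Z$. For the last assertion, sum the geometric series in $r$ and let $\alpha$ decrease to an integer.
\end{proof}

Put $F(\tau):=\K((0,x);\tau)/\Theta(\tau)$ and $\Gamma:=\Gamma_1(c)\cap\Gamma_0(2)$.

\begin{Lem}\label{L2}
The function $F$ is a harmonic Maass form of weight $\frac12$ on $\Gamma$. Its multiplier is unitary and agrees with that of $\theta$ on $\Gamma_1(16c^2)$. We have
\begin{equation}\label{Fexp}
F(\tau)=\cot(\pi x)\,\O(e(x);q)-i\sum_{m\in\Z}(-1)^me(2mx)\big(\erf(2\sqrt{\pi y}\,m)-\sgn m\big)q^{-m^2}.
\end{equation}
The expansions of $F$ at $\infty$ and at cusps with even denominator are bounded. For odd $k$ and $\tau=(h+iz)/k$,
\[
z^{1/2}F(\tau)=\sum_{\delta>0}b_{h,k}(\delta)e^{2\pi\delta/(kz)}+O(1)\qquad(\RE(1/z)\to\infty),
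\]
where the sum is finite and
\begin{equation}\label{Rb}
R_k(n)=\sqrt{\frac2{kn}}\sideset{}{'}\sum_he\Big(\frac{-nh}k\Big)\sum_\delta b_{h,k}(\delta)\sinh\Big(\frac{4\pi\sqrt{\delta n}}k\Big).
\end{equation}
\end{Lem}

\begin{proof}
Partial fractions turn \eqref{gen} into
\begin{equation}\label{cot}
\cot(\pi x)\,\Theta(\tau)\O(e(x);q)=\sum_{j\in\Z}(-1)^jq^{j^2}\cot\pi(x+j\tau).
\end{equation}
The right side is the expansion of $\K((0,x);\tau)$ with $\erf$ replaced by $\sgn$. Moreover $\sum_j(-1)^jq^{(j+r/2)^2}$ is $0$ for odd $r$ and $(-1)^{r/2}\Theta$ for even $r$. This gives \eqref{Fexp}, each term of which is harmonic. By Lemma \ref{L1}, $\K((0,x);\cdot)$ has weight $1$ on $\Gamma$ with multiplier $(-1)^{Cx}e(Cx^2)$. Since $\Theta(\tau)=2\theta(4\tau)-\theta(\tau)$, the claims about the multiplier follow.

As $y\to\infty$, replacing $\erf$ by $\sgn$ changes a term in Lemma \ref{L1}(iii) by at most $|q|^{(j+r/2)^2+(r/2-\alpha)^2}$. The total change is $O(1)$ for $\K$ and $O(|q|^{1/16})$ for $\K^*$. The terms that survive the replacement have exponent at least $(j+\alpha)^2$. Thus $\K(v;\cdot)$ is bounded at infinity, which settles the cusps $\Gamma_0(2)$-equivalent to $\infty$.

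For odd $k$, use the matrix with first column $(h,k)$ and bottom row $(k,-h')$. It gives
\[
\K((0,x);\tau)=\frac iz\,\K^*\Big((kx,-h'x);\frac{h'+i/z}k\Big).
\]
By \eqref{Pbar}, only exponents below $\frac1{16}$ matter. These require $j=-L$ and $|\lambda|<\frac14$. With $r=2L+\rho$, the exponent is $\lambda(\rho-\lambda)=\frac1{16}-\delta$, and $r-2\alpha$ has the sign of $\rho$. Collecting the phases gives
\[
b_{h,k}(\delta)=\sqrt2\sgn(\lambda)\,\Omega_{h,k}\,e\Big(\frac{-h'L(L+\rho)}k\Big)\ \ (\lambda\rho>0),\qquad
b_{h,k}(\tfrac1{16})=\frac{-i\,\Omega_{h,k}\,e(-h'L^2/k)}{\sqrt2\sin(\pi h'x)}\ \ (\lambda=0).
\]
This is \eqref{Rb}.
\end{proof}

\subsection{Kloosterman sums}
For odd $k$, consider the normalized Sali\'e sum
\[
T(m,n;k):=\frac1{\epsilon_k\sqrt k}\sideset{}{'}\sum_h\leg hke\Big(\frac{mh+n\ol h}k\Big).
\]
It is symmetric in $m,n$ and has the following standard properties (cf.\ \cite[Chapter 4]{IwT}):
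\begin{align}
T(m,n;k_1k_2)&=T(m,n\ol{k_2}^2;k_1)\,T(m,n\ol{k_1}^2;k_2)&&\text{if }(k_1,k_2)=1,\label{mult}\\
T(m,n;k)&=\leg mk\sum_{v^2\equiv mn\ (k)}e(2v/k)&&\text{if }(m,k)=1,\label{salie}\\
|T(m,n;k)|&\le\sigma_0(k)(m,n,k)^{1/2}.\label{weil}
\end{align}
We also need the following consequence of Duke, Friedlander and Iwaniec \cite[Theorems 1--3]{DFI}. If $m\ge1$ and $|\alpha_r|,|\beta_s|\le1$, then
\begin{equation}\label{dfi}
\sum_{\substack{R<r\le2R,\ S<s\le2S\\(r,s)=1}}\alpha_r\beta_s\,e\Big(\frac{m\ol s}r\Big)\ll(RS)^{1+\eps}\Big(1+\frac m{RS}\Big)\min(R,S)^{-1/58}.
\end{equation}
We shall often use that, for $m\le Z^{O(1)}$, only $O(Z^\eps)$ integers up to $Z^{O(1)}$ divide $m^\infty$. Exponents written $O(1)$ are absolute.

For $(k,2M)=1$ put
\[
W_M(n;k):=T(1,-n\ol M^2;k)=\sum_{(Mv)^2\equiv-n\ (k)}e(2v/k).
\]

\begin{Prop}\label{P1}
There is an absolute $\eta>0$ with the following property. If $4\mid M$, $(k_0,M)=1$, $1\le n\le Z^2$ and $0<X\le Z$, then
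\[
\Sigma:=\sum_{k\le X,\ k\equiv k_0\ (M)}W_M(n;k)\ll M^{O(1)}Z^{1-\eta}.
\]
\end{Prop}

\begin{proof}
We may assume $M\le Z$. Write $n=tw^2$ with $t$ squarefree. We prove, for $1\le K\le Z$ and some absolute $\eta_1>0$, the two bounds
\begin{align}
\Sigma&\ll Z^{1+\eps}K^{-1}+(tMK)^{O(1)}Z^{4/5+\eps},\label{small}\\
\Sigma&\ll M^{O(1)}Z^{1+\eps}t^{-\eta_1}.\label{large}
\end{align}
The first suffices when $t$ is below a small power of $Z$, and the second suffices otherwise. We obtain \eqref{small} by Hooley's method \cite{Hoo}, and \eqref{large} by Iwaniec's \cite{Iw} in the form given to it in \cite{DFI}.

\emph{Step 1: proof of \eqref{small}.} Write $k=k_1k_2$ with $k_1\mid w^\infty$ and $(k_2,w)=1$. By \eqref{mult},
\[
W_M(n;k)=W_{Mk_2}(n;k_1)\sum_{(Mk_1v)^2\equiv-t\ (k_2)}e(2wv/k_2).
\]
The first factor depends only on $k_2$ modulo $k_1$. The terms with $k_1>K$ contribute $O(Z^{1+\eps}/K)$. In the others we fix the class of $k_2$ modulo $M':=Mk_1$ and detect $(k_2,w)=1$ by $\sum_{g\mid(k_2,w)}\mu(g)$. As $-t$ has at most $\sigma_0(k_2)$ square roots modulo $k_2$, the terms with $g>K$ again contribute $O(Z^{1+\eps}/K)$. We are left with $(MK)^{O(1)}$ sums of the shape
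\[
\Sigma_1=\sum_{\substack{k\le X',\ g\mid k\\k\equiv k_0'\ (M')}}\ \sum_{\substack{b\bmod M'k,\ M'\mid b\\b^2\equiv-t\ (k)}}e\Big(\frac{2wb}{M'k}\Big),\qquad X'\le Z,\quad g\le K.
\]

The form $[k,2b,(b^2+t)/k]$ equals $Q\circ\left(\begin{smallmatrix}r&r'\\s&s'\end{smallmatrix}\right)$ for one of the $O(t)$ reduced forms $Q=[Q_1,2Q_2,Q_3]$ of discriminant $-4t$. The matrix lies in $\SL_2(\Z)$ and is unique up to automorphs of $Q$. We have $k=Q(r,s)\gg r^2+s^2$ and
\[
\frac bk=\frac{s'}s-\frac{Q_1r+Q_2s}{sk}=\frac{r'}r+\frac{Q_2r+Q_3s}{rk}.
\]
Taking $b$ modulo $M'k$ means taking $(r',s')$ modulo $M'(r,s)$. We fix $Q$, the class of $(r,s)$ modulo $M'g$ and the class of $(r',s')$ modulo $M'$. This accounts for all congruence conditions in $\Sigma_1$.

Consider the terms with $S\le\max(|r|,|s|)<2S$, where $S\ll\sqrt Z$. By symmetry we may suppose that $|r|\le s$ and use the first expression for $b/k$. For fixed $s$, the variable $r$ runs through an interval, on which $2w(Q_1r+Q_2s)/(sk)$ has total variation $O(tZ/S^2)$. We remove this phase by partial summation and complete the sum over $r$ modulo $M'gs$.

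Write $s=s_1s_2$ with $s_1\mid(M'g)^\infty$ and $(s_2,M'g)=1$. By the Chinese remainder theorem, each complete sum is the product of a sum of at most $M's_1$ roots of unity and a classical Kloosterman sum modulo $s_2$, one of whose arguments is a unit times $2w$. By Weil's bound it is at most $M's_1\sigma_0(s_2)(w,s_2)^{1/2}s_2^{1/2}$, and the sum of this over $s<2S$ is $O(M'S^{3/2}Z^\eps)$. Together with the trivial estimate, this bounds the dyadic block by
\[
(tMK)^{O(1)}Z^\eps\min(S^2,ZS^{-1/2})\le(tMK)^{O(1)}Z^{4/5+\eps}.
\]
This proves \eqref{small}.

\emph{Step 2: reduction of \eqref{large} to a norm.} We may assume $t>1$. Let $1\le U\le Z$. At the cost of $O(Z^{1+\eps}/U)$, a smooth partition and Dirichlet characters $\chi$ modulo $M$ reduce $\Sigma$ to $O(M\log2Z)$ sums
\[
\Sigma_2=\sum_k\chi(k)V(k/Y)W_M(n;k),\qquad Z/U\le Y\le Z,
\]
where $V$ is supported in $[1,2]$ and $V^{(j)}\ll_jU^j$. Fix $\psi\in C_c^\infty(\R)$ with $\sum_j\psi(\xi+j)=e(\xi)$, and put
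\[
\Upsilon(C,D)=(Y/D)^{1/2}V(D/Y)\,\psi\big(C/(M^2D)\big).
\]

We work in Shimura's group \cite{Shi} of pairs $(g,\zeta\sqrt{C\tau+D})$, where $g=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in\SL_2(\R)$, $|\zeta|=1$ and the root is the principal one. The group $\Gamma_0(M^2)$ embeds in it by $\zeta=\chi(D)\leg CD\epsilon_D^{-1}$. Let $\Gamma_\infty$ be the group of integer translations, and set
\[
\phi\big(g,\zeta\sqrt{C\tau+D}\big)=\zeta\,e(nB/D)\Upsilon(C,D),\qquad\mathcal P(\tilde g)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(M^2)}\phi(\gamma\tilde g).
\]
Writing the bottom row of $\gamma$ as $(M^2h,k)$ shows that $\mathcal P(1)=\sqrt Y\,\Sigma_2$.

Let $g=(g_{ij})$, lifted with $\zeta=1$, lie within $\varrho\le c_0M^{-2}$ of the identity, where $c_0$ is a small constant. Then $\mathcal P(g)$ is obtained from $\mathcal P(1)$ on replacing $\Upsilon(C,D)$ by $\Upsilon(C',D')e(ng_{12}/(DD'))$, where $(C',D')=(C,D)g$. Regard the difference of the two weights as a function of $C/(M^2D)$. It has bounded support and vanishes unless $D\asymp Y$. Its derivatives of order at most $2$ are $\ll\varrho(MU)^{O(1)}$, because $n\le U^2Y^2$. Expanding its periodization in a Fourier series and applying \eqref{weil} gives
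\[
\mathcal P(g)-\mathcal P(1)\ll\varrho(MU)^{O(1)}Y^{3/2}Z^\eps.
\]
These $g$ form a set of volume $\asymp\varrho^3$ which injects into $\Gamma_0(M^2)\backslash\SL_2(\R)$. With the $L^2$-norm on that quotient, we get
\begin{equation}\label{sob}
\sqrt Y\,\Sigma_2\ll\varrho(MU)^{O(1)}Y^{3/2}Z^\eps+\varrho^{-3/2}\|\mathcal P\|.
\end{equation}
We claim that, for an absolute $\eta_2>0$,
\begin{equation}\label{norm}
\|\mathcal P\|^2\ll M^{O(1)}Y^2Z^{1+\eps}t^{-\eta_2}.
\end{equation}
Then \eqref{large} follows from \eqref{sob} on taking $\varrho=c_0M^{-2}t^{-\eta_2/5}$ and $U$ a small power of $t$.

\emph{Step 3: proof of \eqref{norm}.} In the coordinates $\xi=B/D$, $C$, $D$, Haar measure is $d\xi\,dC\,dD$. Let $\gamma=\left(\begin{smallmatrix}j'&*\\\ell&j\end{smallmatrix}\right)$ with $\ell\ne0$, and put $\nu=\ell\xi+j$. Then $\gamma g$ has coordinates $j'/\ell-1/(\ell\nu)$, $\nu C+\ell/D$, $\nu D$. When $D$ and $\nu D$ are positive, the principal square roots multiply without a sign. Unfolding therefore gives
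\[
\|\mathcal P\|^2=\iint|\Upsilon|^2\,dC\,dD+2\RE\sum_{\ell>0,\ M^2\mid\ell}\frac{S(\ell)J(\ell)}\ell,
\]
where
\begin{align*}
S(\ell)&=\sideset{}{'}\sum_{j\bmod\ell}\chi(j)\leg\ell j\epsilon_j^{-1}e\Big(\frac{n(j+\ol j)}\ell\Big),\\
J(\ell)&=\iiint\ol{\Upsilon(C,D)}\,\Upsilon(\nu C+\ell/D,\nu D)\,e\Big(\frac{-n(\nu+\nu^{-1})}\ell\Big)\,d\nu\,dC\,dD.
\end{align*}
The first term is $O(M^2Y^2)$, which is acceptable as $t\le Z^2$. The function $J$ is supported on $\ell\ll M^2Z^2$, with $J\ll M^2Y^2$ and $\ell J'(\ell)\ll M^2Y^2(1+n/\ell)$.

Write $\ell=\ell_1\ell_2$ with $\ell_1\mid(Mn)^\infty$ and $(\ell_2,Mn)=1$. Quadratic reciprocity, the Chinese remainder theorem and \eqref{salie} give
\[
S(\ell)=S_1\sqrt{\ell_2}\leg n{\ell_2}\sum_{rs=\ell_2,\ (r,s)=1}e\Big(2n\Big(\frac{\ol{\ell_1s}}r-\frac{\ol{\ell_1r}}s\Big)\Big).
\]
Here $|S_1|\le\ell_1$, and $S_1$ depends on $\ell_2$ only modulo $\ell_1$. Let $1\le K\le t^{1/2}$. The terms with $\ell_1>K$ or $\ell\le Z^2/K$ contribute $O(M^3Y^2Z^{1+\eps}K^{-1/2})$.

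For the remaining terms, fix $\ell_1$ and the class of $\ell_2$ modulo $\ell_1$. Interchanging $r$ and $s$ conjugates the exponential, so it is enough to treat $r\le s$. By reciprocity the exponential equals
\[
e\big(4n\ol{\ell_1s}/r\big)\,e\big(2n\ol{\ell_2}/\ell_1\big)\,e(-2n/\ell).
\]
The middle factor is constant. Since $n/\ell\le K$, partial summation removes $e(-2n/\ell)S_1\sqrt{\ell_2}J(\ell)/\ell$ at the cost of a factor $(MK)^{O(1)}Y^2/Z$. It remains to bound
\[
\sum_{r\le s}\leg n{rs}e\Big(\frac{4n\ol{\ell_1s}}r\Big),
\]
where $(r,s)=1$, and $rs$ lies in a reduced class modulo $\ell_1$ and in a subinterval of $[Z^2/K^2,O(M^2Z^2)]$.

Put $R=t^{1/10}$. For $r>R$, split into dyadic ranges, separate the variables by characters and Perron's formula, and apply \eqref{dfi} to $r$ and $\ell_1s$. This gives $(MK)^{O(1)}Z^{2+\eps}R^{-1/58}$. For $r\le R$, split $s$ into classes modulo $r\ell_1$. The character $\leg t\cdot$ has conductor at least $t>r\ell_1$, so all its twists by characters modulo $r\ell_1$ are nonprincipal. After removing the condition $(s,w)=1$ by M\"obius inversion, the P\'olya--Vinogradov inequality bounds this part by
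\[
Z^\eps R^2K(tRK)^{1/2}\le K^2Z^{2+\eps}t^{-1/4}.
\]
Altogether,
\[
\|\mathcal P\|^2\ll M^{O(1)}Y^2Z^{1+\eps}\big(K^{-1/2}+K^{O(1)}t^{-1/580}\big).
\]
Taking $K$ a small power of $t$ proves \eqref{norm}.
\end{proof}

\begin{Lem}\label{L3}
There is an absolute $\eta>0$ with the following property. Fix $\lambda\in\frac1c\Z$ and $\rho\in\frac12+\Z$ with $|\lambda|<\frac14$ and $0<\delta(\lambda,\rho)\le\frac1{16}$. Then for $n\ge1$ and $X\ge\sqrt n$,
\[
\sum_{\substack{k\le X,\ 2\nmid k\\kx\equiv\lambda\ (\mathrm{mod}\ 1)}}\frac{K_k(n,-L(L+\rho))}{\sqrt k}\ll c^{O(1)}X^{1-\eta}.
\]
\end{Lem}

\begin{proof}
We may assume $c\le X$. By \eqref{Omega}, the summand is $T(-n,\ol{16}m;k)$ with $m=1+16L(L+\rho)$. Since $cL\equiv-c\lambda\pmod k$, we have $c^2m\equiv\Delta\pmod k$, where $\Delta:=16c^2\delta$ is an integer in $[1,c^2]$. By \eqref{weil}, the summand is at most $c\,\sigma_0(k)$ in absolute value.

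Write $k=k_1k_2$ with $k_1\mid(c\Delta)^\infty$ and $(k_2,c\Delta)=1$, and put $M=4c\Delta k_1$. By \eqref{mult} and \eqref{salie}, the summand is
\[
T(-n,\ol{16k_2^2}\,m;k_1)\leg\Delta{k_2}W_M(n\Delta^3;k_2).
\]
The first two factors and the condition $kx\equiv\lambda$ depend only on $k_2$ modulo $M$. The terms with $k_1>K$ contribute $O(cX^{1+\eps}/K)$. By Proposition \ref{P1} with $Z=c^3X$, the others contribute $(cK)^{O(1)}X^{1-\eta}$. Take $K$ a small power of $X$ and decrease $\eta$.
\end{proof}

This covers all the sums in $R_k(n)$. Indeed, if $\lambda=0$ then $e(h'x)=e(h'L/k)$ is a primitive $c$-th root of unity, so
\[
\frac{-i}{\sin(\pi h'x)}=\frac2c\sum_{r=0}^{c-1}r\,e\Big(\frac{(r+\frac12)h'L}k\Big).
\]
In every case, therefore,
\begin{equation}\label{unif}
R_k(n)=\frac2{\sqrt n}\sum_\rho w(\lambda,\rho)\frac{K_k(n,-L(L+\rho))}{\sqrt k}\sinh\Big(\frac{4\pi\sqrt{\delta n}}k\Big),
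\end{equation}
with $|w(\lambda,\rho)|\le1$, with $0<\delta\le\frac1{16}$, and with at most $c$ values of $\rho$ for each $\lambda$.

\section{An exact formula for $A(\frac ac;n)$}\label{S3}

For $k\ge\sqrt n$, the function $n^{-1/2}\sinh(4\pi\sqrt{\delta n}/k)$ is $O(1/k)$ and its derivative in $k$ is $O(1/k^2)$. By \eqref{unif}, Lemma \ref{L3} and partial summation, $\sum_kR_k(n)$ converges and
\begin{equation}\label{tail}
\sum_{k>N,\ 2\nmid k}R_k(n)\ll c^{O(1)}N^{-\eta}\qquad(N\ge\sqrt n).
\end{equation}

Let $\mathcal M$ be the space of holomorphic modular forms of weight $\frac12$ on $\Gamma$ with the multiplier of $F$. Put $\mathrm{ht}(\tau)=\max_{\gamma\in\SL_2(\Z)}\IM\gamma\tau$. If $I$ is invariant under a congruence subgroup, let $\mathbf M(I)$ be the limit, as $T\to\infty$, of its hyperbolic mean value over the part of the quotient where $\mathrm{ht}\le T$. This does not depend on the subgroup. Write $\langle f_1,f_2\rangle=\mathbf M(y^{1/2}f_1\ol{f_2})$.

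\begin{Prop}\label{P2}
There is a form $\vartheta=\sum_{n\ge0}\vartheta_nq^n\in\mathcal M$ such that $\langle\vartheta,f\rangle=\langle F,f\rangle$ for all $f\in\mathcal M$, and
\[
\cot(\pi x)A(x;n)=\sum_{2\nmid k}R_k(n)+\vartheta_n\qquad(n\ge1).
\]
\end{Prop}

\begin{proof}
With the usual Whittaker functions, let
\[
\varphi_{s,\delta}(\tau)=\Gamma(2s)^{-1}(4\pi\delta y)^{-1/4}M_{-\frac14,s-\frac12}(4\pi\delta y)\,e(-\delta u).
\]
This is an eigenfunction of the weight $\frac12$ Laplacian $\Delta_{1/2}$ with eigenvalue $\mu_s=(s-\frac14)(\frac34-s)$, and $\varphi_{3/4,\delta}=\erf(\sqrt{4\pi\delta y})\,q^{-\delta}$. For $\RE s>1$ the series
\[
P_s(\tau)=\sum_{2\nmid k}\ \sum_{h\in\Z,\ (h,k)=1}z^{-1/2}\sum_\delta b_{h,k}(\delta)\,\varphi_{s,\delta}\Big(\frac i{kz}\Big),\qquad z=-i(k\tau-h),
\]
converges absolutely. Its term at $h/k$ is built from the principal part of $F$ at that cusp, so $P_s$ transforms like $F$ under $\Gamma$. The standard computation \cite[proof of Theorem 1.9]{Bru} gives, for $n\ge1$,
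\begin{equation}\label{coef}
\int_0^1P_s(\tau)e(-nu)\,du=\frac{W_{\frac14,s-\frac12}(4\pi ny)}{(4\pi ny)^{1/4}\Gamma(s+\frac14)}\sum_{2\nmid k}\frac{2\pi}k\sideset{}{'}\sum_he\Big(\frac{-nh}k\Big)\sum_\delta b_{h,k}(\delta)\Big(\frac\delta n\Big)^{\frac14}I_{2s-1}\Big(\frac{4\pi\sqrt{\delta n}}k\Big).
\end{equation}
Arrange the sums over $h$ as in \eqref{unif}. Then Lemma \ref{L3} and partial summation show that the right side converges locally uniformly for $\RE s>\frac34-\frac\eta2$. At $s=\frac34$ it equals $e^{-2\pi ny}\sum_kR_k(n)$, by \eqref{Rb}.

Next we continue $P_s$ itself. We use the following facts \cite{Roe}: on square-integrable forms, $\Delta_{1/2}$ is essentially self-adjoint and nonnegative, its kernel is $\mathcal M$, and its spectrum below $\frac1{16}$ is discrete. Define $P_s^\circ$ by multiplying each term of $P_s$ by a fixed smooth function of $\IM(i/(kz))$ which is $0$ below $2$ and $1$ above $3$. This sum is locally finite, hence holomorphic for $\RE s>0$.

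The form $g_s=-(\Delta_{1/2}-\mu_s)P_s^\circ$ is smooth and supported where $2\le\mathrm{ht}\le3$. At each cusp it has only negative frequencies, so $g_s\perp\mathcal M$. For $\RE s>1$ the difference $P_s-P_s^\circ$ is square-integrable, and hence
\[
P_s=P_s^\circ+(\Delta_{1/2}-\mu_s)^{-1}g_s.
\]
On $\mathcal M^\perp$ the resolvent is holomorphic for $s$ in a neighbourhood of $[\frac34,\infty)$. So $P_s$ continues there, locally uniformly in $\tau$ by elliptic regularity, and \eqref{coef} remains valid. Moreover $P_{3/4}$ is harmonic, and $\langle P_{3/4},f\rangle=0$ for $f\in\mathcal M$, because this holds for both summands.

By Lemma \ref{L2}, $F-P_{3/4}^\circ$ has bounded expansions at all cusps, so it is square-integrable. Thus $\vartheta:=F-P_{3/4}$ is harmonic and square-integrable, and lies in $\mathcal M$. Comparing \eqref{Fexp} with \eqref{coef} finishes the proof.
\end{proof}

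In Section \ref{S4} we prove the following.

\begin{Prop}\label{P3}
We have $\vartheta_n=E(n)$ for all $n\ge1$.
\end{Prop}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2} and Corollary \ref{C1}]
Theorem \ref{T1} follows from Propositions \ref{P2} and \ref{P3}. Theorem \ref{T2} then follows from \eqref{tail} and $\tan(\pi a/c)\ll c$. Clearly $E(n)=O_c(1)$. For $c=4$ we have $|E(m^2)|=2$. For $c=4p$ we have $|E(m^2)|=4\kappa(p,\iota)|\cos(\pi a\iota m/p)|$, where
\[
\kappa(p,\iota)=\frac{G(p,\iota)-1}{p^2-1}\ge\frac{p/2-1}{p^2-1}>0.
\]
The cosine takes finitely many values, and none is zero because $p$ is odd.
\end{proof}

\section{The theta correction}\label{S4}

Replacing $a$ by $c-a$ changes the signs of $F$, $\vartheta$ and $E$. So when $c=4d$ with $d$ odd we may assume $a\equiv d\pmod4$. Then $w:=x-\frac14$ has exact denominator $d$. For rational $\beta$ let $\theta_\beta(\tau)=\sum_{m\in\Z}e(m\beta)q^{m^2}$.

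\subsection{Which theta functions occur}
\begin{Lem}\label{L4}
If $c$ is not exceptional, then $\mathcal M=0$. If $c=4d$ is exceptional, then $\mathcal M$ lies in the span of the $\theta_{2\iota w}$ with $\iota^2\equiv-1\pmod d$.
\end{Lem}

\begin{proof}
By Serre and Stark \cite{SS}, the forms of weight $\frac12$ on $\Gamma_1(16c^2)$ are spanned by series $\sum_m\psi(m)q^{tm^2}$ with $\psi$ a Dirichlet character. So an element of $\mathcal M$ is a finite combination of functions $\theta_\beta(t\tau)$, with $t$ squarefree and $\beta\in\mathbb Q/\Z$ taken up to sign. We have
\[
\theta_\beta(-t/\tau)=\sqrt{-i\tau/(2t)}\sum_{\mu\in\beta+\Z}q^{\mu^2/(4t)},
\]
and distinct pairs $(t,\pm\beta)$ share no nonzero exponent.

Let $c^*=\operatorname{lcm}(2,c)$, the width of $\Gamma$ at $0$. The expansion of $F$ at $0$ is a constant times $\K^*((x,0);\tau)/\Theta^*(\tau)$, and by Lemma \ref{L1} its frequencies lie in $-(x-\frac14)^2+\frac1{c^*}\Z$. So every pair $(t,\pm\beta)$ that occurs satisfies
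\begin{equation}\label{cong}
\frac{\mu^2}{4t}+\Big(x-\frac14\Big)^2\in\frac1{c^*}\Z\qquad\text{for all nonzero }\mu\in\beta+\Z.
\end{equation}
Second differences in $\mu$ give $2t\mid c^*$. If $p$ is an odd prime dividing $c$, then \eqref{cong} forces $v_p(\mu^2/t)=-2v_p(c)$, so $p\nmid t$. Hence $t\in\{1,2\}$.

If $c\not\equiv4\pmod8$, then $v_2((x-\frac14)^2)\le-v_2(c^*)-3$. In that case \eqref{cong} makes $-t$ a $2$-adic square, which it is not. So $c=4d$ with $d$ odd, and \eqref{cong} says that $\mu^2/t+4w^2\in\frac1d\Z$. For $t=2$, both $\mu$ and $\mu+1$ would lie in $2\Z_2$. Thus $t=1$, and $d\mu$ is an integer with $(d\mu)^2\equiv-(2dw)^2\pmod d$. This means $\beta\equiv2\iota w\pmod1$ with $\iota^2\equiv-1\pmod d$, and such an $\iota$ exists only if $c$ is exceptional.
\end{proof}

\subsection{The projection}
From now on $c=4d$ is exceptional. Put
\[
H(\xi):=\int_0^1\frac{r^2\,dr}{r^2+\xi^2}=1-|\xi|\operatorname{arccot}|\xi|.
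\]
For integers with $s^2+t^2=f^2$ and $f\ge1$, let
\[
\mathcal G(s,t):=\frac{2f}\pi\sum_{\substack{N,m_1,m_2\in\Z,\ N>0\\N^2-4m_1^2-4m_2^2=1}}H\Big(\frac{2(sm_1+tm_2)}f\Big).
\]
The convergence of this series is part of Lemma \ref{L6}.

\begin{Lem}\label{L5}
If $\iota^2\equiv-1\pmod d$, then $\theta_{2\iota w}\in\mathcal M$ and
\[
\langle F,\theta_{2\iota w}\rangle=\frac1{J_2(d)}\sum_{f\mid d}\mu\Big(\frac df\Big)\mathcal G(s,t),
\]
where $(s,t)$ is attached to $f$ and $\iota$ as in \eqref{kappa}.
\end{Lem}

\begin{proof}
By Hensel's lemma we may assume $\iota^2\equiv-1\pmod{d^2}$. For $v=(\alpha,\beta)\in\frac1d\Z^2$ put
\[
\E(v;\tau)=e(\alpha/4)\frac{\K(v+(0,\frac14);\tau)}{\Theta(\tau)},\qquad\theta(v;\tau)=\sum_{m\in\Z}e\big((2m+\alpha)\beta\big)q^{(m+\alpha)^2}.
\]
Then $\E((0,w);\cdot)=F$ and $\theta((0,\iota w);\cdot)=\theta_{2\iota w}$.

We first note that $\E(0;\cdot)=\theta$. For $x=\frac14$ the sum over $m$ in \eqref{Fexp} vanishes. Pairing $j$ with $-j$ turns the right side of \eqref{cot} into
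\[
2\sum_{j\in\Z}\frac{(-1)^jq^{j^2+j}}{1+q^{2j}}=\prod_{j\ge1}\Big(\frac{1-q^{2j}}{1+q^{2j}}\Big)^2=\theta\,\Theta,
\]
by the classical partial fraction expansion of the reciprocal of Jacobi's theta function.

Lemma \ref{L1} shows that for $\gamma\in\Gamma_1(4)$ we have $\E(v;\gamma\tau)=j(\gamma,\tau)\E(v\gamma;\tau)$, with a factor $j(\gamma,\tau)$ independent of $v$. Taking $v=0$ gives $j(\gamma,\tau)=\theta(\gamma\tau)/\theta(\tau)$. Jacobi's function $\theta(v;\tau)$ obeys the same law. Under $v\mapsto v+(j,l)$, the functions $\E$ and $\theta$ acquire the factors $e(j\beta-l\alpha)$ and $e(l\alpha-j\beta)$. Hence $\E(v)\ol{\theta(\iota v)}$ depends only on $v$ modulo $\Z^2$, and $\theta_{2\iota w}\in\mathcal M$.

For $f\mid d$, the function
\[
I_f(\tau)=y^{1/2}\sum_{v\in f^{-1}\Z^2/\Z^2}\E(v;\tau)\ol{\theta(\iota v;\tau)}
\]
is invariant under $\Gamma_1(4)$. This group permutes the $J_2(d)$ points of exact order $d$ transitively, so
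\[
J_2(d)\langle F,\theta_{2\iota w}\rangle=\sum_{f\mid d}\mu(d/f)\,\mathbf M(I_f).
\]
It remains to show that $\mathbf M(I_f)=\mathcal G(s,t)$.

We expand $I_f$ at the cusp $0$. For $v=(-\beta,\alpha)$, Lemma \ref{L1} with $X=r-2\alpha-\frac12$ and $N=4j+2r$, and Poisson summation, give
\begin{align*}
\E(v;-1/\tau)&=\frac{\sqrt{-2i\tau}}{\Theta^*(\tau)}\sum_{\substack{X\in-2\alpha+\Z\\N\equiv1+2fX\ (4)}}e\big((X+\alpha)\beta\big)\big(\sgn(N-2X)+\erf(\sqrt{\pi y}X)\big)q^{\frac{N^2}{16}-\frac{X^2}4},\\
\theta(\iota v;-1/\tau)&=\sqrt{-i\tau/2}\sum_{Y\in2\iota\alpha+\Z}e\big((Y-\iota\alpha)\iota\beta\big)q^{\frac{Y^2}4}.
\end{align*}
Here $X-\iota Y$ and $(1+\iota^2)\alpha\beta$ are integers, so the sum over $\beta$ produces a factor $f$ and the condition $f\mid X-\iota Y$. As $\alpha$ varies, $X+iY$ runs once through
\[
\Lambda=\{X+iY:\ X,Y\in\tfrac1f\Z,\ X-\iota Y\in f\Z\}=\frac{s+it}f\,\Z[i].
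\]
The last equality holds because $f\Lambda$ is the ideal $(f^2,\iota+i)=(f,\iota+i)^2$. Thus $I_f(-1/\tau)=fy^{1/2}\Psi(\tau)/\Theta^*(\tau)$, where
\[
\Psi(\tau)=\sum_{X+iY\in\Lambda}\ \sum_{N\equiv1+2fX\ (4)}\big(\sgn(N-2X)+\erf(\sqrt{\pi y}X)\big)q^{\frac{N^2}{16}-\frac{X^2}4}\,\ol q^{\frac{Y^2}4}.
\]

The terms of $\Psi$ with frequency $\frac1{16}$ are those with $N^2=1+4(X^2+Y^2)$. Write $|N|=2g+1$. Then $g(g+1)=X^2+Y^2$ is the norm of a Gaussian integer, so neither $g$ nor $g+1$ is $3$ modulo $4$. Hence $g\equiv0,1\pmod4$, and $(fX)^2+(fY)^2\equiv g(g+1)\pmod4$ gives $fX\equiv g\pmod2$. The congruence on $N$ therefore says exactly that $N>0$. Then $\sgn(N-2X)=1$, and the error functions cancel under $(X,Y)\mapsto(-X,-Y)$. We obtain
\begin{equation}\label{const}
\int_0^4q^{-1/16}\Psi(\tau)\,du=4\sum_{\substack{X+iY\in\Lambda,\ N>0\\N^2-4X^2-4Y^2=1}}e^{-\pi Y^2y}.
\end{equation}

The function $I_f(-1/\tau)$ is invariant under $\Gamma^0(4)$, which has covolume $2\pi$ and width $4$ at $\infty$. On this group $1/\Theta^*$ has weight $-\frac12$, and its only pole is at $\infty$, with principal part $\frac12q^{-1/16}$. A harmonic form of negative weight that is bounded at all cusps is zero. Hence $1/\Theta^*$ is the absolutely convergent Poincar\'e series with seed
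\[
\frac{q^{-1/16}}{2\Gamma(3/2)}\int_0^{\pi y/4}r^{1/2}e^{-r}\,dr=\frac\pi4\,y^{3/2}q^{-1/16}\int_0^1r^2e^{-\pi yr^2/4}\,dr.
\]
To justify unfolding, note that counting fractions gives
\begin{equation}\label{ht}
\operatorname{meas}\{u\in[0,1]:\ \mathrm{ht}(u+iy)>T\}\ll1/T\qquad(y\le1\le T).
\end{equation}
Also $y^{3/4}\Psi\ll\mathrm{ht}^{3/4}$, because the functions $\K(v)$ and $\theta(v)$ have bounded expansions at all cusps. So the unfolded integral over $y\le1$ is dominated by $\int_0^1y^{-3/4}dy$. For $y\ge1$, the regularization in $\mathbf M$ amounts to integrating over $u$ first. By \eqref{const},
\[
\mathbf M(I_f)=\frac f2\sum_{X,Y,N}\int_0^\infty\!\!\int_0^1r^2e^{-\pi y(r^2/4+Y^2)}\,dr\,dy=\frac{2f}\pi\sum_{X,Y,N}H(2Y).
\]
Writing $X+iY=(s+it)(m_2+im_1)/f$ shows that this is $\mathcal G(s,t)$.
\end{proof}

\subsection{Some explicit computations}
The series $\mathcal G(s,t)$ is a period of a meromorphic modular form of weight $4$. Rationality results for such periods are found in \cite{ABS,LS}. We evaluate this one by the residue theorem.

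\begin{Lem}\label{L6}
If $s^2+t^2=f^2$ with $f\ge1$, then $\mathcal G(s,t)=\frac12\big(f+\mathcal S(s,t)+\mathcal S(t,s)\big)$.
\end{Lem}

\begin{proof}
On real polynomials $Q=Az^2+2Bz+C$, let $(\cdot,\cdot)$ be the $\SL_2(\R)$-invariant bilinear form with $(Q,Q)=AC-B^2$. The triples in $\mathcal G(s,t)$ correspond to the polynomials $Q=(N+2m_1)z^2+4m_2z+N-2m_1$. These form the $\Gamma_\theta$-orbit $\mathcal Q$ of $z^2+1$. For $P=sz^2+2tz-s$ we have $(P,P)=-f^2$ and $(P,Q)=-2(sm_1+tm_2)$.

Let $\mathcal C$ be the geodesic joining the two roots of $P$, which are cusps. Orient it so that $P>0$ on the boundary arc to its right. The root $z_Q$ of $Q$ in the upper half-plane lies to the right of $\mathcal C$ exactly when $(P,Q)>0$. We have
\begin{equation}\label{res}
2\pi i\operatorname*{Res}_{z=z_Q}\frac P{Q^2}=\pi\,(P,Q),\qquad\int_{\mathcal C}\frac{P\,dz}{Q^2}=fH\Big(\frac{(P,Q)}f\Big).
\end{equation}
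The first formula holds for any polynomial $P$ of degree at most $2$; by invariance it is enough to check it for $Q=z^2+1$. In particular a pole on $\mathcal C$ has residue zero and may be passed on either side. For the second formula, move $P$ to $2fz$ and turn the path onto the real half-line away from $z_Q$. The integral becomes $f\int_0^\infty2z(Az^2+2|B|z+C)^{-2}dz=fH(B)$.

The function $\Phi=\sum_{Q\in\mathcal Q}Q^{-2}$ has weight $4$ on $\Gamma_\theta$. The sum of the absolute values of its terms is $O(y^{-3})$ at each cusp, so $\Phi$ decays exponentially there, and we may integrate termwise along $\mathcal C$. Hence $\mathcal G(s,t)$ converges and
\[
\mathcal G(s,t)=\frac2\pi\int_{\mathcal C}P\Phi\,dz.
\]

Tile the half-plane by the $\Gamma_\theta$-translates of the ideal square with vertices $\infty,-1,0,1$, the standard fundamental domain of $\Gamma(2)$. The centres of the squares are the points $z_Q$. The rotation by $\pi/2$ about $i$ normalizes $\Gamma_\theta$. Together they generate a group which preserves the tiling and $\Phi$, and is transitive on oriented edges. Label the four vertices above by $2$, $(z+1)^2$, $2z^2$, $(z-1)^2$, and extend the labels by this group. In a square with centre $Q$ and vertices $v_1,\dots,v_4$ we then have $v_1+v_3=v_2+v_4=2Q$.

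For an edge from $v$ to $v'$ with the centre $Q$ on its left, put $\nu=v+v'-Q$. Then $\nu$ is orthogonal to $v$ and $v'$, while $(\nu,\nu)=-1$ and $(v,v')=1$. The half-turn reversing the edge exchanges $v,v'$ and negates $\nu$. It follows that, for all polynomials $P_1$ of degree at most $2$,
\[
\int_v^{v'}P_1\Phi\,dz=\alpha\,(P_1,\nu)+\beta\,(P_1,v'-v),
\]
with constants $\alpha,\beta$ independent of the edge. Around one square the vectors $\nu$ add up to $4Q$, so \eqref{res} gives $\alpha=\pi/4$.

The geodesic $\mathcal C$ passes through $i$, so it is not an edge. It crosses finitely many squares. Deform it onto the right-hand boundary of their union. The terms with $\beta$ telescope to $0$, because $(P,v)=0$ at both ends of $\mathcal C$. Thus
\[
\int_{\mathcal C}P\Phi\,dz=\frac\pi4\sum_{\text{right edges}}(P,\nu)-\pi\sum_{\text{crossed squares}}\max\big((P,Q),0\big).
\]
Do the same with $-P$ and take the average. With $p_j=(P,v_j)$ and $\xi=(P,Q)$ in each crossed square, this gives
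\[
\mathcal G(s,t)=\sum_{\text{crossed squares}}\Big(\frac14\sum_{\text{uncrossed sides}}\pm(p_j+p_{j+1}-\xi)-|\xi|\Big),
\]
where the sign is $+$ to the right of $\mathcal C$ and $-$ to the left.

Up to symmetry, the signs of $(p_1,p_2,p_3,p_4)$ are $(+,+,-,-)$, $(+,-,-,-)$, $(+,-,-,0)$ or $(+,0,-,0)$. We have $p_1+p_3=p_2+p_4=2\xi$ and $(p_j+p_{j+1}-\xi)^2-2p_jp_{j+1}=f^2$. In each of the four cases these relations show that the inner sum is $\sum_j|p_j|$ plus $f$ times the number of vanishing $p_j$. Exactly two of the $p_j$ vanish in total, one for each end of $\mathcal C$. Therefore
\[
\mathcal G(s,t)=\frac f2+\frac14\sum_{\text{squares}}\sum_{j=1}^2\big(|p_j|+|p_{j+2}|-|p_j+p_{j+2}|\big)=\frac f2+\frac12\sum_{p_jp_{j+2}<0}\min(|p_j|,|p_{j+2}|),
\]
the last sum being over all diagonals of all squares.

On the diagonal $\gamma(\infty,0)$ with $\gamma\in\Gamma_\theta$, the two values are the outer coefficients of $P\circ\gamma$. If their signs differ, exactly one orientation of the diagonal makes the leading coefficient positive. As $P$ has square discriminant, its only automorphs are $\pm1$. So these diagonals contribute $\mathcal S(s,t)$ to the last sum. The rotation about $i$ carries them to the remaining diagonals and takes $P$ to $\pm(tz^2-2sz-t)$. So the remaining diagonals contribute $\mathcal S(t,s)$.
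\end{proof}

\begin{proof}[Proof of Proposition \ref{P3}]
If $c$ is not exceptional, then $\vartheta=0$ by Lemma \ref{L4}. Otherwise write $\vartheta=\sum_\iota\kappa_\iota\theta_{2\iota w}$, where $\iota$ runs over the square roots of $-1$ modulo $d$ and $\kappa_{-\iota}=\kappa_\iota$.

Long closed horocycles equidistribute \cite{Sar}, and by \eqref{ht} this applies to continuous functions of size $O(\mathrm{ht}^{1/2})$. Hence, for $\theta_\beta,\theta_{\beta'}\in\mathcal M$,
\[
\langle\theta_\beta,\theta_{\beta'}\rangle=\lim_{y\to0}y^{1/2}\sum_{m\ge1}4\cos(2\pi m\beta)\cos(2\pi m\beta')e^{-4\pi m^2y}=\tfrac12\big(\mathbf 1_{\beta-\beta'\in\Z}+\mathbf 1_{\beta+\beta'\in\Z}\big).
\]
By Proposition \ref{P2} and Lemmas \ref{L5} and \ref{L6},
\[
\kappa_\iota=\langle\vartheta,\theta_{2\iota w}\rangle=\langle F,\theta_{2\iota w}\rangle=\kappa(d,\iota).
\]
For even $\iota$ we have $2\iota w\equiv\iota a/(2d)\pmod1$, so the coefficient of $q^{m^2}$ in $\theta_{2\iota w}$ is $2\cos(\pi a\iota m/d)$. Since $a\equiv d\pmod4$, this gives $\vartheta_n=E(n)$.
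\end{proof}

\end{document}
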